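# Recovery of Gibbsianness for XY models fails exactly at and below the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study XY spins on $\mathbb Z^d$, $d\ge2$, which start in equilibrium and then perform independent Brownian motions. In zero field we prove a dichotomy. If $\beta<\beta_c$, the evolved measure is Gibbs at all large times. If $\beta\ge\beta_c$, it is non-Gibbs at all large times. In the plane the threshold is the Kosterlitz–Thouless point. The mechanism is that an arbitrarily weak easy axis orders the XY model at every $\beta\ge\beta_c$. For $d\ge3$ we also show that a weak uniaxial random field induces transverse order throughout the magnetized phase, apart from at most countably many temperatures. Loss of Gibbsianness in weak external fields follows.

## 1 Introduction

A Gibbs measure subjected to a stochastic dynamics may cease to be Gibbs, and may become Gibbs again later. This was discovered for Ising spins in [10]. The cause is a phase transition of the initial spins, conditioned on the configuration seen at time $t$.

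For planar rotors under infinite-temperature diffusion, van Enter and Ruszel [13] proved conservation of Gibbsianness for short times and for high initial temperatures. At low temperature and in zero field they proved loss. In $d=3$ the loss is permanent. In $d=2$ it was obtained on a bounded time interval, and a later recovery remained possible [11, 12]. In [14] they proved loss in weak fields for $d\ge3$, and recovery in strong fields. Both were extended to general fields at low temperature in [11]. All these proofs are perturbative in the temperature or in the field.

Here we determine, in every dimension, the temperatures at which the zero-field model is Gibbs at large times. They are exactly those above the critical temperature. In particular there is no recovery anywhere in the Kosterlitz–Thouless phase, including its endpoint, although the initial measure has no magnetization.

At large times the conditioning is a very weak perturbation. One therefore has to show that very weak perturbations produce order at a *fixed* temperature, and we prove two results of this kind.

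The first concerns a twofold anisotropy. José, Kadanoff, Kirkpatrick and Nelson [21] predicted that it is relevant throughout the Kosterlitz–Thouless phase. The classical proofs of order, such as [23], require a temperature which vanishes with the anisotropy.

The second concerns the uniaxial random field of [28], proposed in [14] as a source of bad configurations. Crawford [3] in $d=3$, and Crawford and Ruszel [4] in $d=2$, proved order for $\beta\ge\beta_0(\varepsilon)$, where $\varepsilon$ is the field strength. For $d\ge3$ we reach the boundary of the magnetized phase. For the random field Ising model the corresponding step was taken, by other means, in [6].

We use the representation of the XY model by two Ising layers, whose monotonicity goes back to Chayes [2]; see also [5, 7]. D'Alimonte and Lammers [5] proved analyticity of the free energy for $\beta<\beta_c$. Our argument in that regime is different, and controls arbitrary boundary conditions. We adapt the decision-tree method of [8, 26] to continuous spins. The closest sharpness result is that of [27] for real-valued spins. The proof for random fields borrows the one-block and two-block estimates of hydrodynamics [20].

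## 2 Framework and Results

Spins are angles $x_i\in[0,2\pi)$, and we write $c_i=\cos x_i$, $s_i=\sin x_i$ and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. The measure $\langle\cdot\rangle^\xi_\Lambda$ with boundary condition $\xi$ has density proportional to
$$\exp\Big(\beta\sum_{i\sim j}\cos(x_i-x_j)+h\sum_i c_i\Big),\qquad h\ge0 .$$
The field $h$ includes the factor $\beta$, and is zero unless it is mentioned. Let $\nu_{\beta,h}$ be the limit with $\xi\equiv0$. The evolved measure $\nu^t_{\beta,h}$ is obtained by applying at each site the kernel
$$p_t(x_i-y_i)=1+2\sum_{n\ge1}e^{-n^2t}\cos n(x_i-y_i).$$

**Definition 2.1.** A measure is **Gibbs** if it is consistent with a uniformly nonnull, quasilocal specification. Equivalently, it has an absolutely summable interaction, not necessarily translation invariant [18, 22].

Let $m=m(\beta)=\nu_{\beta,0}(c_0)$. Let $\beta_c$ be the supremum of those $\beta$ for which $\langle c_0\rangle^0_{\Lambda_n}$ decays exponentially. It is finite for $d\ge2$ [16, 17], and for $d=2$ it is the Kosterlitz–Thouless point. By the Lieb–Rivasseau inequality [24], the free two-point function is not summable when $\beta\ge\beta_c$.

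**Theorem 2.1.** *Let $d\ge2$ and $\beta>0$. There is $t_0=t_0(d,\beta)$ such that for all $t\ge t_0$:*

*(a) if $\beta<\beta_c$, then $\nu^t_{\beta,0}$ is Gibbs, and so is $\nu^t_{\beta,h}$ for $h\le h_0(d,\beta)$, where $h_0>0$;*

*(b) if $\beta\ge\beta_c$, then $\nu^t_{\beta,0}$ is not Gibbs.*

**Theorem 2.2.** *Let $d\ge2$, $\beta\ge\beta_c$ and $\delta>0$. The XY model with the additional weight $\exp(\delta\sum_i s_i^2)$ has long-range order:*
$$\inf_j\ \lim_{\Lambda\uparrow\mathbb Z^d}\langle s_0s_j\rangle^0_\Lambda>0 .$$

Call $\beta$ **regular** if the zero-field pressure is differentiable at $\beta$. By convexity, all but countably many $\beta$ are regular.

**Theorem 2.3.** *Let $d\ge3$, let $\beta$ be regular, and let $0<\eta<m(\beta)$. Let $(\alpha_i)$ be i.i.d. with mean $0$, variance $1$ and $\mathbb Ee^{\alpha_0^2/4}\le3$, for instance Gaussian or $\pm1$. For all small $\varepsilon>0$, the XY model with the additional weight $\exp(\varepsilon\sum_i\alpha_ic_i)$ almost surely has two Gibbs measures $\mu^\pm$ with*
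$$\pm\lim_n|\Lambda_n|^{-1}\sum_{i\in\Lambda_n}s_i\ \ge\ m(\beta)-\eta\qquad\mu^\pm\text{-a.s.}$$

**Theorem 2.4.** *For $t_0=t_0(d,\beta)$ large enough, $\nu^t_{\beta,h}$ is not Gibbs in the following cases:*

*(a) $d=2$, $\beta\ge\beta_c$, $t_0\le t\le t_1$ and $h\le h_1(\beta,t_1)$, where $t_1$ is arbitrary and $h_1>0$;*

*(b) $d\ge3$, $\beta$ is regular, $m(\beta)>0$ and $t_0\le t\le\log(2/h)$.*

### Tools

The letters $C$ and $\kappa$ denote positive constants. For nonnegative couplings and integer vectors $n$, the correlation $\langle\cos(n\cdot x)\rangle^0_\Lambda$ increases with the couplings and decreases with $\Lambda$. Moreover
$$|\langle e^{\mathrm i n\cdot x}\rangle^\xi_\Lambda|\le\langle\cos(n\cdot x)\rangle^0_\Lambda, \tag{1}$$
and $\nu_{\beta,h}$ is translation invariant and extremal [19, 25].

Write $c_i=a_i\sigma_i$ and $s_i=u_i\tau_i$, with signs $\sigma_i,\tau_i$ and amplitudes $u_i=|s_i|$, $a_i=(1-u_i^2)^{1/2}$. We allow pair interactions $J^1_{ij}c_ic_j+J^2_{ij}s_is_j$. Given $u$, the signs form two independent Ising models, with couplings $J^1_{ij}a_ia_j$ and $J^2_{ij}u_iu_j$. The density of $u$ has the form
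$$\prod_i g_i(u_i)\;Z^\sigma(u)\,Z^\tau(u). \tag{2}$$

Let $\omega$ and $\omega'$ be the Fortuin–Kasteleyn configurations of $\tau$ and $\sigma$. Thus an edge $e=ij$ with $\tau_i=\tau_j$ is $\omega$-open with probability $p_e=1-\exp(-2J^2_{ij}u_iu_j)$. Connections refer to $\omega$ unless stated otherwise, and
$$\langle s_is_j\rangle=E[u_iu_j;\,i\leftrightarrow j].$$

In (2) we allow sites with frozen amplitudes, and infinite couplings between such sites. This covers fields, boundary conditions, and conditioning on amplitudes and on edges between frozen sites. We use three terms.

- A system (2) is **unfrustrated** if all its couplings are nonnegative.
- A ferromagnetic XY measure on a finite graph is **admissible** if its single-site measures are invariant under $x\mapsto-x$. They may contain arbitrary functions of $c_i$. The boundary condition $0$ is one extra vertex fixed at $0$.
- A measure is **pure on** $\Lambda$ if it has the zero-field isotropic weights on the sites of $\Lambda$ and on the edges meeting $\Lambda$.

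**Lemma 2.1.** *(a) In an unfrustrated system, $u$ satisfies the FKG lattice condition and $(u,\omega)$ is positively associated.*

*(b) Replace its $\sigma$-couplings by functions $K_{ij}(a_i,a_j)$ whose values and first derivatives are bounded in modulus by the old ones. Increase the $J^2_{ij}$, and multiply the density by an increasing function of $u$. Then $(u,\omega)$ increases stochastically, and all moments of $s$ increase.*

*Proof.* By Griffiths' inequalities, $\partial_{u_i}\log Z^\tau=\sum_jJ^2_{ij}u_j\langle\tau_i\tau_j\rangle_u$ increases with the other amplitudes and with the couplings. The same holds for $Z^\sigma$ as a function of $a$. So both factors are log-supermodular in $u$. Given $u$, the law of $\omega$ is associated, and it increases with $u$ and $J^2$. This proves (a).

In (b), Griffiths' comparison $|\langle\sigma_i\sigma_j\rangle_{\rm new}|\le\langle\sigma_i\sigma_j\rangle_{\rm old}$ shows that $Z^\sigma_{\rm new}/Z^\sigma_{\rm old}$ decreases in $a$. Hence the ratio of the two densities increases in $u$, and (a) applies. $\square$

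We often use two consequences, for measures whose own weights in $\Lambda$ are unfrustrated.

- An admissible measure, conditioned on $c$ and $\omega$ outside $\Lambda$, dominates the measure with boundary condition $0$.
- An unfrustrated system, conditioned on $(u,\omega,\omega')$ outside $\Lambda$, lies between the boundary conditions $0$ and $\pi/2$.

The next lemma lets us trade one kind of anisotropy for another. It is proved in the Appendix.

**Lemma 2.2.** *Take boundary condition $0$, couplings $J^1_{ij},J^2_{ij}\in[\beta/2,2\beta]$, a field $h\in[0,1]$ and weights $e^{\delta s_i^2}$ with $|\delta|\le1$. Let $f=s_0s_z$ and $I_i=\mathrm{Cov}(f,s_i^2)$. Then $I_i\ge0$, and for neighbours $i,j$ in the volume*
$$\mathrm{Cov}(f,s_is_j)\le C(I_i+I_j),\qquad-\mathrm{Cov}(f,c_ic_j)\ge\kappa(I_i+I_j),$$
*with constants depending only on $d$ and $\beta$.*

### Proof of Theorem 2.1(a)

In this proof the isotropic couplings are arbitrary numbers in $[0,\beta]$, and all estimates are uniform in them. This uniformity is what makes the mixing stable under perturbation.

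**1. Unfrustrated systems.** By association and the definition of $\beta_c$,
$$P^{\pi/2}_{\Lambda_k}(0\leftrightarrow\Lambda_k^c)\le C\langle s_0\rangle^{\pi/2}_{\Lambda_k}\le Ce^{-\kappa k}. \tag{3}$$
Let $L$ be large and $w=\lceil\log^2L\rceil$. Let $v(r)$ count the sites of $\Lambda_r$ joined to distance $w$ by an $\omega$-path or by an $\omega'$-path. We claim that, for $r\le L$ and any unfrustrated system pure on $\Lambda_{r+2w}$,
$$P(v(r)\ge n)\le e^{-\kappa n}. \tag{4}$$

Tile space by cubes of a large fixed side $k$. Call a cube bad if a path of either kind joins it to distance $k$. By (3), Lemma 2.1 and the symmetry between the layers, any $b$ cubes meeting $\Lambda_{r+w}$ are all bad with probability at most $\epsilon_k^b$, where $\epsilon_k\to0$.

The paths counted by $v(r)$ meet at least $v(r)/k^d$ cubes. These are all bad, and they form connected components of at least $w/2k$ cubes each. Since $w\gg\log L$, there are at most $C^b$ such sets of $b$ cubes, with $C$ depending only on $d$. This proves (4).

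**2. Arbitrary boundary conditions.** Under $\langle\cdot\rangle^\xi_{\Lambda_L}$ both layers may be frustrated. Fix $r\le L-4w$. Explore the $\omega$- and $\omega'$-clusters of the boundary, with their amplitudes, without entering $\Lambda_{r+w}$. Let $n$ be the number of explored sites in $\Lambda_{r+3w}$, so that $n\le v(r+3w)-v(r)$.

In the conditional measure, the revealed closed edges contribute only even single-site weights. The revealed signs act only on their neighbours in $\Lambda_{r+w}$. Turn the $n$ sites back into ordinary sites, uncoupled from the remaining revealed signs. This gives an unfrustrated system, pure on $\Lambda_{r+2w}$, and changes the law in $\Lambda_{r+w}$ by a factor at most $e^{Cn}$.

By (4), outside an event of probability $Le^{-w}$ we therefore have
$$v(r)\le C\,\big(v(r+3w)-v(r)+w\big)\qquad\text{for all }r\le L-4w.$$
Thus $v(r)-Cw$ shrinks by a factor $C/(1+C)$ at each inward step, and $v(\lfloor3L/4\rfloor)\le Cw+1$. The boundary clusters then cannot reach $\Lambda_{L/2}$.

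On that event, condition on the complete boundary clusters. The remaining system is unfrustrated, and pure on $\Lambda_{L/3}$. So for $j\sim0$, both $\langle s_0s_j\rangle$ and $\langle c_0c_j\rangle$ lie between their values for the boundary conditions $0$ and $\pi/2$ on that box. These values differ by
$$\langle\cos(x_0+x_j)\rangle^0=\langle s_0c_j+c_0s_j\rangle^{\pi/4}\le Ce^{-\kappa L},$$
by (3). Let $\phi(L)$ be the largest oscillation in $\xi$ of $\langle\cos(x_0-x_j)\rangle^\xi_{\Lambda_L}$, over all couplings and all $j\sim0$. We have shown that $L^{d-1}\phi(L)\to0$.

**3. Stability.** Define $\phi_\epsilon$ in the same way, now also allowing arbitrary single-site weights with values in $[1-\epsilon,1+\epsilon]$. Let $Z(\zeta,\xi)$ be the partition function of $\Lambda_{4L}\setminus\Lambda_{L+1}$, with inner spins $\zeta$ and outer spins $\xi$.

Lower the couplings of the edges leaving $\Lambda_{2L+2}$ to zero, one at a time. The derivative of $\log Z$ in the coupling of $ij$ is $\langle\cos(x_i-x_j)\rangle$. By the Markov property on $i+\Lambda_L$, it is within $\phi_\epsilon(L)$ of a number independent of $(\zeta,\xi)$. At the end $Z$ factorizes. Hence
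$$\log Z(\zeta,\xi)=A(\zeta)+B(\xi)+O\big(L^{d-1}\phi_\epsilon(L)\big).$$
The laws on $\Lambda_{L+1}$ induced by any two boundary conditions on $\Lambda_{4L}$ thus differ by at most $CL^{d-1}\phi_\epsilon(L)$ in total variation. It follows that
$$\phi_\epsilon(4L)\le CL^{d-1}\phi_\epsilon(L)^2 .$$
By Step 2, $L_0^{d-1}\phi_\epsilon(L_0)$ is as small as we like if first $L_0$ is large and then $\epsilon$ is small. The total variation bound then tends to zero along $L=4^nL_0$, uniformly in the weights.

For large $t$ and small $h$, the weights $e^{hc_i}$ and $e^{hc_i}p_t(x_i-y_i)$ lie in $[1-\epsilon,1+\epsilon]$. The conditional density of $y_\Delta$ given $y_{\Gamma\setminus\Delta}$ is the expectation of $\prod_{i\in\Delta}p_t(x_i-y_i)$ in a Gibbs measure with such weights. It is bounded away from zero, and as $\Gamma\uparrow\mathbb Z^d$ it converges uniformly in $y$. The limits form a continuous, nonnull specification. $\square$

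### Proof of Theorem 2.1(b)

We use Theorem 2.2, whose proof comes next and is independent of this one. Put $q=e^{-t}$. Write $p_t(x)=P_0(\cos x)+P_1(\cos x)$ with $P_0$ even and $P_1$ odd. In $C^2[-1,1]$,
$$P_0(c)=1+2q^4(2c^2-1)+O(q^{16}),\qquad g(c):=P_1(c)/P_0(c)=2qc+O(q^5).$$

**1. A criterion.** For finite $\Gamma$ and $y\in\{0,\pi\}^\Gamma$, let $\nu^y$ be $\nu_{\beta,h}$ tilted by $\prod_\Gamma p_t(x_i-y_i)$. For large $t$, the measure $\nu^t_{\beta,h}$ is not Gibbs if
$$\nu^y(s_0s_j)\ge\kappa\quad\text{for arbitrarily distant }j,\text{ with some }\Gamma\ni0,j\text{ and some }y. \tag{5}$$
To see this, let $\nu'$ be $\nu^y$ without the factors at $0$ and $j$. Then
$$\nu^t_{\beta,h}(\sin y_0\mid y_{\Gamma\setminus0})=q\,\frac{\nu'(s_0\,p_t(x_j-y_j))}{\nu'(p_t(x_j-y_j))}.$$
For $y_j=0$ this vanishes by reflection symmetry. For $y_j=\pi/2$ the numerator is $\nu'(s_0P_1(s_j))$. Given $c$, the signs $\tau_0$ and $\tau_j$ are nonnegatively correlated. Moreover $P_1(s)/s\ge q$, and the two omitted factors are functions of $c$ close to $1$. So the numerator is at least $\frac q2\nu^y(s_0s_j)$.

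One arbitrarily distant spin therefore changes the conditional expectation by a fixed amount. These conditional expectations are continuous in $y_{\Gamma\setminus0}$, so no version of the specification is quasilocal.

**2. The conditioning.** Tile a large box $\Gamma$ by dominoes. On each domino choose $y=(0,\pi)$ or $(\pi,0)$ by a fair coin. A domino $ij$ then has the averaged weight
$$P_0(a_i)P_0(a_j)\big(1-g(a_i)^2g(a_j)^2\big)^{1/2}\exp\big(-\sigma_i\sigma_j\operatorname{artanh}(g(a_i)g(a_j))\big).$$
The measure $\bar\nu$ tilted by these weights is a convex combination of the $\nu^y$. So it suffices to bound $\bar\nu(s_0s_j)$ from below.

For small $q$, the square root and $P_0(a_i)e^{5q^4u_i^2}$ increase in $u$. The total $\sigma$-coupling of the domino, and its first derivatives, lie between $0$ and those of $(\beta-q^2)a_ia_j$. By Lemma 2.1, $\bar\nu$ dominates the following model on $\Gamma$ with boundary condition $0$:
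$$J^1=\beta-q^2\text{ on dominoes},\qquad\text{all other couplings equal to }\beta,\qquad\delta=-5q^4.$$
Interpolate linearly to this model from the one with all couplings $\beta$ and $\delta=q^4$. By Lemma 2.2, the derivative of $\langle s_0s_j\rangle$ along the way is at least
$$(\kappa q^2-6q^4)\sum_iI_i\ge0 .$$
Theorem 2.2 with $\delta=q^4$ now gives (5). $\square$

**Comment.** Theorem 2.2 holds for every $\delta>0$, so the argument imposes no upper bound on $t$. Conversely, Step 3 of part (a) shows that for $\beta<\beta_c$ a weak anisotropy leaves the Gibbs measure unique. The threshold in Theorem 2.2 is therefore sharp as well.

### Proof of Theorem 2.2

Take $J^1=\beta$, $J^2=J$ and weights $e^{\delta s_i^2}$. By Lemma 2.1, the laws of $(u,\omega)$ with boundary conditions $0$ and $\pi/2$ converge monotonically. The limits $P^{\min}$ and $P^{\max}$ are translation invariant and associated.

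**1. The maximal state percolates.** Follow the path $(J,\delta)=(\beta+\lambda,\lambda)$, $\lambda\in[0,1]$. In $\Lambda_{2n}$ with boundary condition $\pi/2$, let $f$ be the indicator of $0\leftrightarrow\partial\Lambda_n$, and let $\theta_n(\lambda)=Ef$. We claim that
$$\theta_n'\ge\kappa\Big(\sum_i\mathrm{Cov}(f,u_i^2)+\sum_e\mathrm{Cov}(f,\omega_e)\Big). \tag{6}$$

The derivative in $\delta$ is the first sum. Put $F=E(f\mid u)$. The edge $e=ij$ contributes to the derivative in $J$ the amount
$$D_e=E\Big[\frac{2u_iu_j}{p_e}\mathrm{Cov}(f,\omega_e\mid u)\Big]+\mathrm{Cov}\big(F,\,u_iu_j\langle\tau_i\tau_j\rangle_u\big).$$
We have $E(\omega_e\mid u)=\frac12p_e(1+\langle\tau_i\tau_j\rangle_u)$, and $Ju_iu_j-\frac12p_e$ is nonnegative and increasing. Hence
$$\mathrm{Cov}(f,\omega_e)\le JD_e+\tfrac12\mathrm{Cov}(F,p_e).$$
Let $G=E(F\mid u_i,u_j)$, which is increasing. Apply inequality (15) of the Appendix to $G$ given $u_i$, and then to $E(G\mid u_i)$. Single-site conditional densities are bounded above and below, so
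$$\mathrm{Cov}(F,p_e)\le E|G-EG|\le C\,E\,\mathrm{Cov}(G,u_j^2\mid u_i)+C\,\mathrm{Cov}(G,u_i^2).$$
By the FKG inequality the right side is at most $C\,\mathrm{Cov}(f,u_i^2+u_j^2)$. This proves (6).

For $1\le k\le n$, determine $f$ by exploring the cluster of $\partial\Lambda_k$ in $\Lambda_n$, revealing the amplitudes at both ends of an edge before the edge itself. A variable is revealed only if a site next to it is connected to $\partial\Lambda_k$. For $i\in\Lambda_n$ and $l\le n/2$, Lemma 2.1 bounds the probability that $i$ is connected to distance $l$ by $\theta_l$. So the revealment probabilities of each variable, summed over $k$, are at most $C\sum_{l<n}\theta_l$. Lemma 4.1, (6) and $1-\theta_n\ge\kappa$ give
$$\theta_n'\ge\kappa\,\frac{n}{\sum_{l<n}\theta_l}\,\theta_n .$$

By [8, Lemma 3.1], a convergent, bounded sequence of increasing functions satisfying this inequality has a threshold $\lambda_1$. It decays exponentially for $\lambda<\lambda_1$, and has a positive limit for $\lambda>\lambda_1$. Exponential decay at $\lambda=0$ would make the free two-point function summable, contrary to $\beta\ge\beta_c$. So $\lambda_1=0$, and $P^{\max}$ percolates whenever $J>\beta$ and $\delta>0$.

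**2. The minimal state percolates.** The pressure is convex in $(J,\delta)$, hence differentiable almost everywhere. At such a point $P^{\min}$ and $P^{\max}$ give the same expectation to $u_i^2$. They also give the same value to
$$\langle s_is_j\rangle=E[u_iu_j(2\omega_e/p_e-1)].$$
Since they are stochastically ordered, they coincide. By monotonicity, $P^{\min}$ percolates for all $J>\beta$ and $\delta>0$. Its infinite cluster is unique by the Burton–Keane theorem [1]. Therefore
$$\lim_\Lambda\langle s_0s_j\rangle^0_\Lambda\ge E^{\min}[u_0;\,0\leftrightarrow\infty]^2>0 .$$

**3. Removing the extra coupling.** We may assume $\delta\le1$. Interpolate linearly from $(\beta+\lambda,\lambda)$ to $(\beta,\delta)$. By Lemma 2.2, the derivative of $\langle s_0s_j\rangle^0_\Lambda$ is at least $(\delta-C\lambda)\sum_iI_i$. This is nonnegative for small $\lambda$. $\square$

### Proof of Theorem 2.3

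For later use we treat the more general single-site potentials
$$V_i=\varepsilon\alpha_ic_i-\gamma\varepsilon^2c_i^2+O(\varepsilon^3). \tag{7}$$
Here $\alpha_i$ has variance $v$ instead of $1$, $\gamma\in[0,1]$ and $v+\gamma\ge\frac12$. The remainder is a function of $(\alpha_i,c_i)$. Let $\mu$ be an admissible measure with coupling $\beta$ which carries these potentials on a large box, and whose other weights do not depend on the disorder in that box.

The idea is that, on the scale $1/\varepsilon$, the random field acts as an easy axis, to which Lemma 2.1 applies.

**1. The pure phases.** Let $\mu_\varphi$ be $\nu_{\beta,0}$ rotated by $\varphi$. At regular $\beta$, every translation-invariant Gibbs measure is a mixture of the $\mu_\varphi$ [15]. The right derivative of the pressure in the direction of a continuous local function $F$ is therefore $\max_\varphi\mu_\varphi(F)$. By the exponential Chebyshev inequality, for $\eta'>0$, large cubes $\Lambda$ and all $\xi$,
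$$P^\xi_\Lambda\Big(\text{the average of the translates of $F$ in $\Lambda$ exceeds }\max_\varphi\mu_\varphi(F)+\eta'\Big)\le e^{-\kappa|\Lambda|}. \tag{8}$$

Let $m_2=\mu_0(\cos2x_0)$. Lemma 4.2 gives $0<m_2<m^2$. Define
$$\psi(c)=\frac{m^2}{m_2}\Big(c^2-\frac{1-m_2}2\Big),\qquad\text{so that}\quad\mu_\varphi(\psi(c_0))=\mu_\varphi(c_0)^2\ \text{ for all }\varphi.$$
The effective potential will be
$$G_i=\varepsilon^2\Big[\frac v2\big(c_i^2-\psi(c_i)\big)+\gamma s_i^2\Big]=\text{const}+\delta s_i^2,\qquad\delta=\varepsilon^2\Big[\frac v2\Big(\frac{m^2}{m_2}-1\Big)+\gamma\Big]\asymp\varepsilon^2.$$

Put $r=\lceil\delta^{-1/8}\rceil$, $\ell=r^4$, $R=r^3$ and $N=\ell^{d-2}$. Then $\varepsilon^2\ell^d\asymp N\to\infty$ and $r^d=o(N)$. The cubes of the grid of side $\ell$ are called **cells**, and a cube of $2^d$ cells is a **block**. A bar denotes an average over a set.

We shall prove that for small $\varepsilon$ and any two cells $\Delta,\Delta'$,
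$$\mathbb E\,\mu(\bar s_\Delta\bar s_{\Delta'})\ge(m-\eta)^2 \tag{9}$$
as soon as the box carrying the potentials is large enough.

**2. Boundary conditions cost only $O(N)$.** Let $\Lambda$ be a cube of side $L$, and $3\Lambda$ the concentric cube of side $3L$. If $\rho,\rho'$ are admissible and pure on $3\Lambda$, then
$$\rho(dc_\Lambda)\le e^{CL^{d-2}}\rho'(dc_\Lambda). \tag{10}$$

Indeed, let $S$ be the middle layer of the shell $A=3\Lambda\setminus\Lambda$. Let $p(c_\Lambda)$ be the conditional density of $x_S$ at the point $x_S\equiv\pi/2$. Let $p^-$ and $p^+$ be the same density for the model on $A$ with boundary conditions $0$ and $\pi/2$. Each density is a normalized limit of expectations of $\exp(b\sum_Ss_i)$ as $b\to\infty$. Lemma 2.1 gives $p\ge p^-$, and (1) gives $p\le p^+$.

By rotation invariance, $p^-/p^+$ is the ratio of a twisted to an aligned partition function on $A\setminus S$. Remove the twist by the substitution $x\to x+\chi$, with $|\nabla\chi|\le C/L$. In the aligned model $\langle\sin\nabla x\rangle=0$, so Jensen's inequality gives
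$$p^-/p^+\ge e^{-\beta\|\nabla\chi\|^2/2}\ge e^{-CL^{d-2}}.$$
Finally, $p(c_\Lambda)\rho(dc_\Lambda)$ is proportional to the law of $c_\Lambda$ given $x_S\equiv\pi/2$, which does not depend on $\rho$. This proves (10).

**3. Typical cubes.** Let $P$ denote averaging over the cubes $Q$ of the grid of side $R$. Let $\Lambda$ be a cube made of a fixed number of cells. Call $c$ **$\eta'$-typical** on $\Lambda$ if
$$\Big|\sum_\Lambda\big((Pc)_i^2-\psi(c_i)\big)\Big|+\sum_\Lambda\big((Pc)_i^2-m^2\big)_+\le\eta'|\Lambda| .$$
Let $\rho$ be admissible and pure on $3\Lambda$. We claim that for all $\eta',M>0$ and small $\varepsilon$,
$$\rho(c\text{ is not }\eta'\text{-typical})\le e^{-MN}. \tag{11}$$
If $\Lambda$ is a block, we also claim that for some $M_0=M_0(d,\beta)$,
$$\rho\Big(\sum_{Q\sim Q'}(\bar c_Q-\bar c_{Q'})^2>Mr^{d-2}\Big)\le e^{-\beta MN/16}\qquad(M\ge M_0). \tag{12}$$

By (10) we may work on the pure torus of side $4L$. There Gaussian domination [16] states that $\langle e^{g\cdot\nabla c}\rangle\le e^{\|g\|^2/2\beta}$. Gaussian integration over $g$ gives, for a linear map $T$,
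$$\big\langle e^{b\|T\nabla c\|^2}\big\rangle\le e^{2b\operatorname{tr}(T^*T)/\beta}\qquad\text{if }b\|T\|^2\le\beta/4 .$$
The sum in (12), multiplied by $R^{d-2}$, has this form with $\|T\|^2\le2$ and trace $O(r^d)=o(N)$. This gives (12).

For (11), let $(A_kc)_i$ be the average of $c$ over $i+[0,k)^d$. Consider $\sum_i(A_kc-Pc)_i^2$, summed over those $i$ for which that cube lies in a single $Q$. The other sites have vanishing density. Here $\|T\|^2\le CR^2$ by the Poincaré inequality. The trace is at most $Ck^{2-d}|\Lambda|$, by the bound $C(1+|i|)^{2-d}$ on the Green function. So for large fixed $k$, the fields $Pc$ and $A_kc$ are as close as we like in mean square, except with probability $e^{-\kappa|\Lambda|/R^2}$. Note that $|\Lambda|/R^2\gg N$.

It remains to apply (8) to $\pm((A_kc)^2-\psi(c))$ and to $((A_kc)^2-m^2)_+$. By ergodicity their $\mu_\varphi$-expectations tend to zero as $k\to\infty$, uniformly in $\varphi$.

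**4. The anisotropic model.** Let $\pi_\Lambda$ be the measure with weights $e^{\delta s_i^2}$ and boundary condition $0$. The **mass** of a cluster in a set is the sum of its $u_i$ over that set. Fix a small $\eta_0>0$. We claim that there are $K$ and $\kappa_0>0$, independent of $\varepsilon$, with the following property. For a block $B$, let $\Lambda_B$ be the concentric cube of side $(2K+6)\ell$. Let $D_B$ be the event that no cluster of $\omega|_{\Lambda_B}$ has mass at least $(m-\eta_0)|B|$ in $B$. Then
$$\pi_{\Lambda_B}(D_B)\le e^{-\kappa_0N}. \tag{13}$$

Take $\eta_1\ll\eta_0$ and a cube $\Lambda$ of side $K\ell$. Rotate the spins by an angle which rises from $0$ to $\pi/2$ within distance $\ell$ of the boundary. Jensen's inequality, as in Step 2, gives
$$\log\big\langle e^{\delta\sum s_i^2}\big\rangle^0_\Lambda\ge\delta|\Lambda|\frac{1+m_2}2-CK^{d-1}N .$$
Consequently, for large $K$, the average of $\psi(s)$ over $\Lambda$ is at most $m^2-\eta_1$ with $\pi_\Lambda$-probability at most $e^{-N}$.

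The corresponding events for single cells are decreasing. By association, one of them has probability at most $e^{-N/K^d}$. Translate $\Lambda$ so that this cell falls on any given cell of $B$, and use Lemma 2.1. Under $\pi_{\Lambda_B}$, the average of $\psi(s)$ over $B$ thus exceeds $m^2-\eta_1$, except with probability $2^de^{-N/K^d}$.

Estimates (11) and (12) also hold for $s$ on $B$ under $\pi_{\Lambda_B}$, up to a factor $e^{CN}$ independent of $K$. To see this, remove the anisotropy on $3B$. Then let the boundary vertex take both values $0$ and $\pi$, which does not affect $s$, and exchange the two components.

So, except with probability $e^{-\kappa N}$, the function $f=Ps$ on $B$ satisfies
$$\text{average of }|f^2-m^2|\le C\eta_1,\qquad\sum_{Q\sim Q'}(f_Q-f_{Q'})^2\le Mr^{d-2},$$
with $M$ independent of $\eta_1$.

Let $\hat f$ be $f$ truncated to $[-m/2,m/2]$. An increment of $\hat f$ vanishes unless it touches one of the $O(\eta_1r^d)$ cubes with $|f|<m/2$, or the increment of $f$ is at least $m$. Therefore
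$$\sum_{Q\sim Q'}|\hat f_Q-\hat f_{Q'}|\le Cr^{d-1}\big(\sqrt{\eta_1M}+M/r\big).$$
By the $L^1$ Poincaré inequality, $\hat f$ is nearly constant. For small $\eta_1$ this forces $|\bar s_B|\ge m-\eta_0$.

Now suppose that $D_B$ occurs. Flip the cluster signs one by one until all are reversed. At some stage $|\bar s_B|<m-\eta_0$, and all stages have the same law. So, given $D_B$, this inequality has probability at least $1/(|\Lambda_B|+1)$. This proves (13).

**5. Averaging the disorder.** Take $n$ blocks whose cubes $3\Lambda_B$ are disjoint and carry the potentials. Let $U$ be the union of the $\Lambda_B$, so that $\varepsilon^2|U|\asymp Nn$.

First let $\rho^+$ be $\mu$ with the potentials removed on all the $3\Lambda_B$. Jensen's inequality in the denominator gives, for any spin event $A$,
$$\mathbb E\mu(A)\le e^{CNn}\,\mathbb E\rho^+\big(e^{\varepsilon\alpha\cdot(c-\rho^+(c))};A\big)\le e^{C'Nn}\,\mathbb E\rho^+(A), \tag{14}$$
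where the scalar product runs over those cubes. Apply (11) and (8) in one cube after another, conditioning on $c$, respectively on all spins, outside it. For every $\eta_2>0$, each of the following events then has $\mathbb E\mu$-probability at most $e^{-Nn}$:

- $c$ is not $\eta_2$-typical on any of the $\Lambda_B$;
- each $B$ contains a cell with $\bar s_\Delta>m+\eta_0$.

Next let $\rho$ be $\mu$ with the potentials removed on $U$ only, and fix the disorder outside $U$. Put
$$G=\sum_UG_i,\qquad W=\sum_U(\varepsilon\alpha_ic_i+\gamma\varepsilon^2s_i^2).$$
Up to a factor $e^{o(Nn)}$, the measure $\mu$ is $\rho$ tilted by $e^W$. Let $\rho_G$ be $\rho$ tilted by $e^G$. The events $D_B$ are decreasing, so Lemma 2.1 and (13) give $\rho_G(\bigcap D_B)\le e^{-\kappa_0Nn}$. We now compare the two tilts.

*The denominator.* Condition on all spins outside a periodic array of $k$-cubes $Q\subset U$, separated by single layers. Taylor expansion gives
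$$\mathbb E\log\langle e^{W_Q}\rangle_Q=\varepsilon^2\sum_{i\in Q}\Big[\frac v2\mathrm{Var}_Q(c_i)+\gamma\langle s_i^2\rangle_Q\Big]+O_k(\varepsilon^3).$$
Write the main term as $(k+1)^dF_Q$. The terms of $W$ outside the cubes have nonnegative mean. Use the convexity of $X\mapsto\log\rho(e^X)$, first for the average over $\alpha$ and then for the average over the shifts of the array. This yields
$$\mathbb E\log\rho(e^W)\ge\log\rho\big(e^{\sum_QF_Q}\big)-o(Nn),$$
where the sum runs over all $k$-cubes lying, with their boundary, in some $\Lambda_B$.

By tail triviality, $\varepsilon^{-2}\mu_\varphi(F_Q-G_0)\to0$ as $k\to\infty$, uniformly in $\varphi$. Fix $k$ large and apply (8), noting that $\delta|\Lambda_B|=o(|\Lambda_B|)$. In each $\Lambda_B$ we get $\sum F_Q\ge\sum G_i-\eta_2\varepsilon^2|\Lambda_B|$ with conditional $\rho_G$-probability at least $\frac12$. Hence
$$\mathbb E\log\rho(e^W)\ge\log\rho(e^G)-2\eta_2\varepsilon^2|U| .$$
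Moreover $\log\rho(e^W)$ is $\varepsilon$-Lipschitz in each $\alpha_i$. By the martingale concentration inequality, it is within $\eta_2\varepsilon^2|U|$ of its mean, except with probability $e^{-\kappa Nn}$.

*The numerator.* Write $\alpha\cdot c=\alpha\cdot(c-Pc)+P\alpha\cdot c$. A union bound over the $2^{|U|/R^d}=e^{o(Nn)}$ sign patterns shows that $\sum_U|P\alpha|\le\eta_2\varepsilon|U|$, except with probability $e^{-\kappa Nn}$. If $c$ is $\eta_2$-typical on every $\Lambda_B$, then
$$\log\mathbb E\,e^{\varepsilon\alpha\cdot(c-Pc)+\gamma\varepsilon^2\sum s_i^2}\le\varepsilon^2\sum_U\Big[\frac v2\big(c_i^2-(Pc)_i^2\big)+\gamma s_i^2\Big]+o(Nn)\le G+C\eta_2\varepsilon^2|U| .$$

Together these estimates give
$$\mathbb E\mu\Big(\bigcap_BD_B,\ c\text{ is $\eta_2$-typical on every }\Lambda_B\Big)\le2e^{-\kappa Nn}+e^{(C\eta_2-\kappa_0)Nn}.$$
We choose $\eta_2$ so that $C\eta_2<\kappa_0/2$.

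**6. The Peierls argument.** Call $B$ bad if $D_B$ occurs, or $c$ is not $\eta_2$-typical on $\Lambda_B$, or in some cell $\Delta\subset B$ the two heaviest clusters of $\omega$ have total mass above $(m+\eta_0)|\Delta|$.

In the last case, $\bar s_\Delta>m+\eta_0$ has probability at least $1/8$ given $(c,\omega)$. These events increase with the independent cluster signs, so they are positively correlated. Thus Step 5 covers all three kinds of badness. Passing to a separated subfamily, any $n$ blocks are all bad with $\mathbb E\mu$-probability at most $e^{-\kappa Nn}$.

The large cluster of a good block has mass at least $(m-2^{d+1}\eta_0)|\Delta|$ in each of its cells. Two good blocks which share a cell therefore share their large cluster.

If two given blocks are not joined by good blocks, a $*$-connected set of bad blocks contains one of them or separates them. This set meets a fixed shortest path between them. In a large box, it has at least $\kappa l$ blocks if it meets the path at distance $l$ from the nearer end. Summing over such sets gives a probability $o(1)$ as $\varepsilon\to0$, uniformly in the two blocks.

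Now $\mu(\bar s_\Delta\bar s_{\Delta'})$ is the expected sum, over clusters, of the product of their normalized masses in $\Delta$ and $\Delta'$. So (9) follows for small $\eta_0$.

Finally take $V_i=\varepsilon\alpha_ic_i$ on growing tori, and a weak limit of the joint laws of $(\alpha,x)$. The limit is translation invariant, and Gibbs given $\alpha$. By (9), the ergodic average $\bar s$ satisfies $E\bar s^2\ge(m-\eta)^2$. By symmetry, the tail event $\{\bar s\ge m-\eta\}$ has positive probability. Its conditional probability given $\alpha$ is translation invariant, hence almost surely constant. Conditioning on this event gives $\mu^+$, and reflection gives $\mu^-$. $\square$

### Proof of Theorem 2.4

**(a)** The proof of Theorem 2.1(b) applies unchanged for $h\in[0,1]$. So it suffices to show that in $d=2$ the conclusion of Theorem 2.2, with $\delta=e^{-4t_1}$, survives a small field.

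For $\lambda>0$ and $h=0$, the state $P^{\min}$ percolates. In the plane, an associated translation-invariant measure cannot have unique infinite open and dual clusters at the same time [8, Theorem 1.5]. So the dual of $\omega$ does not percolate.

Repeat Step 1 of the proof of Theorem 2.2 for the dual one-arm event, with boundary condition $0$ and $\lambda$ reversed. It shows that this event has exponentially small probability for every $\lambda\in(0,1)$.

For a large fixed $n$ and boundary condition $0$ on $\Lambda_{10n}$, the box $\Lambda_{5n}$ thus contains no dual path of diameter $n$, with probability as close to $1$ as we like. This persists for small $h$ by continuity. By Lemma 2.1 it also holds conditionally on the exterior of $\Lambda_{10n}$. A Peierls argument then shows that the minimal state with field $h$ percolates. The end of Step 2 and Step 3 of the proof of Theorem 2.2 apply as before.

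**(b)** Put $\varepsilon=2e^{-t}\ge h$. Choose $y_i\in\{0,\pi\}$ i.i.d. with $\mathbb E\cos y_i=-h/\varepsilon$, and let $\alpha_i=h/\varepsilon+\cos y_i$. Then
$$hc_i+\log p_t(x_i-y_i)=\varepsilon\alpha_ic_i-\tfrac12\varepsilon^2c_i^2+O(\varepsilon^3).$$
This is (7) with $\gamma=\frac12$ and $|\alpha_i|\le2$. All estimates above are uniform over such laws. Hence (9) and translation invariance give (5). $\square$

## 3 Conclusion

For the zero-field XY model, the Gibbs property at large times is decided by the equilibrium critical point, in every dimension $d\ge2$. For $\beta<\beta_c$, mixing is stable under all weak single-site perturbations. For $\beta\ge\beta_c$, the conditioning can create a weak easy axis, and any easy axis produces order.

We have not determined the set of Gibbsian times below $t_0$, and we have not treated interacting dynamics. Theorem 2.3 leaves out the non-regular temperatures, if there are any. Its proof does not cover $d=2$, where the parameter $N=\ell^{d-2}$ stays bounded.

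## 4 Appendix

### A decision-tree inequality

Let $V$ be uniform on $[0,1]$, and let $k,g$ be bounded increasing functions of $V$. Then
$$\mathrm{Cov}(k,g)\ge E|g-Eg|\;\mathrm{Cov}(k,V),\qquad\mathrm{Cov}(k,V)\ge\tfrac1{12}E|k-Ek| . \tag{15}$$
Indeed, $p\mapsto\mathrm{Cov}(1_{V>p},g)$ is concave, vanishes at $0$ and $1$, and has maximum $\frac12E|g-Eg|$. So it is at least
$$\tfrac12p(1-p)\,E|g-Eg|=E|g-Eg|\;\mathrm{Cov}(1_{V>p},V).$$
Integration against $dk(p)$ gives the first inequality. The second is a special case of it.

Consider the variables $\zeta_v$, namely the $u_i^2$ and the $\omega_e$, in the proof of Theorem 2.2. Call an order of these variables **allowed** if every edge comes after its endpoints.

**Lemma 4.1.** *Let $f$ be an increasing indicator, determined by a decision tree which follows allowed orders and reveals $\zeta_v$ with probability $\varrho_v$. Then*
$$\mathrm{Var}f\le C\sum_v\varrho_v\,\mathrm{Cov}(f,\zeta_v).$$

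*Proof.* We use the interpolation of [8]. For an allowed order, sample the variables successively from their conditional quantile functions. By Lemma 2.1(b), the result is increasing in the uniform variables used.

Run the tree with uniforms $U_1,U_2,\dots$. Let $T$ be its stopping time, and complete its order in an allowed way. With this order and independent uniforms $V_l$, let $Y^l$ be sampled from
$$V_1,\dots,V_l,\ U_{l+1},\dots,U_T,\ V_{T+1},\dots$$
Then $f(Y^0)$ is the value found by the tree, and $Y^T$ is an independent sample. Hence
$$2\,\mathrm{Var}f\le\sum_lE\big[|f(Y^{l-1})-f(Y^l)|;\ l\le T\big].$$

Condition on $U_1,\dots,U_{l-1}$, with $l\le T$, and let $\zeta_v$ be the next variable. Let $\varphi(z)$ be $f(Y^l)$ with $V_l$ replaced by $z$. It is an increasing indicator, and $f(Y^{l-1})=\varphi(U_l)$. Every later step uses a fresh uniform, so $k(z)=E[\varphi(z)\mid U_l]$ does not depend on $U_l$. It equals $E[f\mid V_l=z]$ for sampling in a fixed order with the same first $l$ entries.

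Put $p=\int\varphi$. If $z\ge\frac12$, then $(p-\varphi(z))_+\le2p(1-p)$. If $z\le\frac12$, then $(\varphi(z)-p)_+\le2p(1-p)$. Also $E[p(1-p)]=2\,\mathrm{Cov}(k,V)$. By (15),
$$E|\varphi(U_l)-\varphi(V_l)|=E|\varphi(U_l)-p|\le E|k-Ek|+4E[p(1-p)]\le20\,\mathrm{Cov}(k,V).$$

In the fixed order let $g(z)=E[\zeta_v\mid V_l=z]$. Harris' inequality in the other uniforms gives $\mathrm{Cov}(f,\zeta_v)\ge\mathrm{Cov}(k,g)$. By (15) it remains to see that $E|g-Eg|\ge\kappa$.

For a site, no incident edge has been sampled yet. Its angle has a bounded conditional density, so $g(\frac23)-g(\frac13)\ge\kappa$. For an edge, $g$ vanishes on $[0,e^{-2J})$ and $Eg\ge\kappa$. $\square$

### Proof of Lemma 2.2

Take two independent copies and, as in [9, 23], put
$$X=c+c',\qquad Y=c'-c,\qquad Z=s+s',\qquad W=s-s' .$$
Then $X_iY_i=Z_iW_i$. The single-site measure is invariant under every even number of sign changes of these four variables. The pair interaction is
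$$\tfrac12J^1_{ij}(X_iX_j+Y_iY_j)+\tfrac12J^2_{ij}(Z_iZ_j+W_iW_j),$$
and the fields are nonnegative multiples of $X_i$. Given the collection $\mathcal A$ of all absolute values, the signs therefore form a ferromagnet of three Ising spins per site, and Griffiths' inequalities hold.

With $F=f-f'=\frac12(W_0Z_z+Z_0W_z)$ we have
$$2I_i=E[FW_iZ_i]=E[FY_iX_i]\ge0,$$
$$4\,\mathrm{Cov}(f,s_is_j)=E[F(W_iZ_j+W_jZ_i)],\qquad-4\,\mathrm{Cov}(f,c_ic_j)=E[F(Y_iX_j+Y_jX_i)].$$
So it suffices to prove $E[MV_j]\le C\,E[MV_i]$ for $V\in\{X,Z\}$, neighbours $i,j$, and monomials $M$ of degree three.

The signs of $V_i$ and $V_j$ have correlation at least $\tanh(\beta|V_iV_j|/4)$. By the second Griffiths inequality,
$$E[MV_i\mid\mathcal A]\ge\kappa V_i^2\,E[MV_j\mid\mathcal A].$$
Let $H$ be the event that all four absolute values at $i$ are at least $\frac12$. Its probability, given the absolute values elsewhere, is at least $\kappa$.

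Pass from a value at $i$ in $H$ to an arbitrary value. This changes only the boundedly many couplings at $i$, and each grows by a factor at most $4$. By monotonicity and the high-temperature expansion, using $\tanh4b\le4\tanh b$, the quantity $E[MV_j\mid\mathcal A]$ grows by at most a constant factor. Hence
$$E[MV_j]\le C\,E[MV_j;H]\le C'E[MV_i].\qquad\square$$

### The sign of the effective anisotropy

**Lemma 4.2.** *If $m>0$, then $0<m_2<m^2$.*

*Proof.* Work in a finite box with boundary condition $0$.

Expand $\langle\cos(n\cdot x)\rangle$ in directed currents, whose normalized weights $w$ are nonnegative. Let $n'$ arise from $n$ by moving one unit of charge across an edge. Add one unit of current on the corresponding directed edge, which carries $k$ units. This maps the terms for $n$ injectively to terms for $n'$, and multiplies $w$ by $\beta/(2k+2)$. Since $\sum wk\le\beta/2$, the Cauchy–Schwarz inequality gives
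$$\langle\cos(n'\cdot x)\rangle\ge\frac\beta{2+\beta}\langle\cos(n\cdot x)\rangle^2 .$$
This passes to $\mu_0$. By extremality, $\mu_0(\cos(x_0+x_j))\to m^2>0$ as $j\to\infty$. Moving the charge from a distant $j$ to $0$ shows that $m_2>0$.

For the upper bound, take two copies and write $x=\vartheta+\chi$, $x'=\vartheta-\chi$. The weight becomes $\exp(2\beta\sum\cos\nabla\vartheta\cos\nabla\chi)$, and
$$\langle c_0\rangle^2=E[\cos2\vartheta_0],\qquad\langle c_0\rangle^2-\langle\cos2x_0\rangle=2E[\cos2\vartheta_0\,\sin^2\chi_0].$$
Expand the exponential, and write each $\cos\nabla\chi$ in terms of $\cos\chi$ and $\sin\chi$. Every term of $E[\cos2\vartheta_0]$ has a weight $w\ge0$. If a term contains $k$ edge factors at $0$, inserting $\sin^2\chi_0$ multiplies it by at least $1/(k+2)$. Since $\sum wk\le4d\beta$, the Cauchy–Schwarz inequality gives, in the limit,
$$m^2-m_2\ge\frac{m^4}{1+2d\beta}.\qquad\square$$
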